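# Agreement without Learning among Memoryless Bayesian Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents in a connected, undirected network receive independent Gaussian signals about an unknown state. In each period, every agent forms the optimal estimate given her own and her neighbors' latest estimates, and forgets everything earlier. Mossel and Tamuz (2010) introduced this process and asked whether its *price of anarchy*, the ratio of the long-run variance to the full-information variance, is bounded. They conjectured that it is not, and their simulations suggested order $\sqrt n$ on paths with $n$ agents. We show that it can be of order $n$, the largest possible. There are arbitrarily large networks of bounded degree on which every agent's variance stays above a fixed positive constant forever. Agents on these networks converge to a consensus in which no one is influential, and naive averaging would have learned the state.

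**Keywords**: social networks, Bayesian learning, bounded recall, wisdom of crowds, price of anarchy

## 1 Introduction

People often know what their friends currently think without remembering how anyone came to think it. Someone in this position can still reason carefully. If she knows the network, she knows how her friends' opinions are correlated and can weight them optimally. Is this enough for a large society to learn from its members' information?

Two benchmarks suggest that it should be, at least when links are mutual and no one has many neighbors. Bayesian agents with Gaussian signals and perfect recall eventually aggregate every signal (DeMarzo, Vayanos, and Zwiebel, 2003; Mossel, Olsman, and Tamuz, 2016). Agents who remember nothing and simply average their neighbors' opinions also become arbitrarily accurate as the society grows (Golub and Jackson, 2010). Agents who remember nothing but weight opinions optimally appear to lie between these cases.

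This paper shows that such agents can do far worse than either benchmark. We work in the model of Mossel and Tamuz (2010), who prove that the long-run variance vanishes on large vertex-transitive networks and on networks whose largest degree diverges. They leave open whether the price of anarchy is bounded. The inefficiency they prove, on a path with four agents, is about seven percent, and we know of no larger proven loss. Our main result settles their question and gives the worst-case order of growth. There are networks with bounded degrees and arbitrarily many agents on which no one ever learns more than a bounded number of signals would reveal.

The failure does not come from opinion leaders. Every signal has weight $O(n^{-1/2})$ in the consensus. But these weights have both signs, and the resulting error does not average out.

The proof has three parts. First, we describe an error of constant variance that spreads through a grid while changing more and more slowly. Second, we build a network with correlated signals on which optimal updating follows this error exactly, because any attempt to remove it would expose an agent to other noise. Third, we show that two periods of updating on a larger network can generate the required correlations from independent signals.

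## 2 Model

There is an unknown state $\theta\in\mathbb R$ and a finite, connected, undirected network $G$ with $n$ agents. Every agent counts as her own neighbor, and $N[a]$ is the set of neighbors of $a$. Agent $a$ receives a signal $s_a\sim\mathcal N(\theta,1)$, independently across agents. The network is common knowledge.

Agent $a$ starts with the estimate $X_a(0)=s_a$. Her estimate $X_a(t+1)$ is the minimum-variance unbiased linear combination of $(X_b(t))_{b\in N[a]}$. This is the maximum likelihood estimate given these observations, and also the posterior mean under a flat prior.

We identify $X_a(t)$ with its vector $x_a(t)$ of weights on the signals. The weights sum to one, and the variance of $X_a(t)$ is $\|x_a(t)\|^2$. So $x_a(t+1)$ is the point of smallest norm in the affine hull of $\{x_b(t):b\in N[a]\}$.

As an intermediate step, we also use *networks with correlated signals*. Here there are independent $\mathcal N(\theta,1)$ variables indexed by a finite set $\Sigma$ of *labels*. Each agent $w$ starts in period 1 with a given vector $x_w(1)\in\mathbb Q^\Sigma$ whose entries sum to one. The updating rule is the same.

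## 3 Basic Results about Estimates and Learning

This section recalls the characterization of optimal estimates, defines the measure of information loss, and gives a first example. All proofs are in the Appendix.

### 3.1 Optimal Estimates and Agreement

The following facts are due to Mossel and Tamuz (2010). They hold with independent or correlated signals.

**Proposition 1.** *(a) We have $x=x_a(t+1)$ if and only if $x$ lies in the affine hull of $\{x_b(t):b\in N[a]\}$ and*
$$\langle x,x_b(t)\rangle=\|x\|^2\quad\text{for all }b\in N[a].\tag{1}$$
*(b) Each agent's variance is non-increasing, all variances converge to a common limit $\rho(G)$, and $\|x_a(t)-x_b(t)\|\to0$ for all $a,b$.*

We call the two requirements in (a) the *spanning condition* and the *covariance condition*. They pull in opposite directions when one designs a network. Each added link helps with spanning, but it imposes (1) on both of its endpoints in every period.

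### 3.2 Measure of Information Loss

The average of all signals has variance $1/n$.

**Definition 1.** The *price of anarchy* of $G$ is $n\rho(G)$.

Since variances never increase, the price of anarchy lies between $1$ and $n$.

**Example 1 (Hubs and followers).** Suppose $h\ge2$ hubs are all linked to each other, and each has $h$ followers with no other links. In period 1, each agent averages the signals in her neighborhood. The average $x$ of the hubs' estimates puts weight $1/(2h)$ on each hub and $1/(2h^2)$ on each follower. Its inner product with every period-1 estimate is $(h+1)/(4h^2)=\|x\|^2$. By Proposition 1, hubs adopt $x$ in period 2 and followers adopt it in period 3. As $n=h(h+1)$, the price of anarchy is $(h+1)^2/(4h)\sim\sqrt n/4$.

So the price of anarchy is unbounded. Society still learns in this example, however, because a hub sees many signals directly. A failure of learning requires bounded degrees, and hence a network of large diameter on which information is lost over many periods.

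## 4 Networks Where Learning Fails

We first state the main result and then describe the three parts of the construction.

**Theorem 1.** *There are constants $c>0$ and $C<\infty$ and connected undirected networks $G_k$, with $n_k\to\infty$ agents and at most $C$ neighbors per agent, such that:*

1. *$\operatorname{Var}[X_a(t)]\ge c$ for every agent $a$ and every period $t$;*
2. *all estimates converge to a common limit, in which every signal has weight at most $C/\sqrt{n_k}$ in absolute value.*

*In particular, the price of anarchy of $G_k$ is at least $cn_k$.*

The networks are built for this purpose, and we make no attempt to optimize the constants.

### 4.1 A Slowly Spreading Error

By (1), the squared change in an agent's estimate equals the fall in her variance. A persistent error must therefore change by square-summable amounts. Yet in period $t$ it must be independent across agents more than $2t$ links apart. We now describe an error that meets both requirements.

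Fix $k\ge2$, and let $L=4k$ and $T=2k$. Call the points of the torus $\Gamma=(\mathbb Z/L)^2$ *cells*, and let $\Delta=\{-1,0,1\}^2$. Give each cell $v$ three labels, and let $z_v$ be the unbiased estimate with weights $(0.8,0.3,-0.1)$ on them. All other labels come in groups of four. Each group defines a *contrast* $\frac12(1,1,-1,-1)$, a unit vector that carries no information about $\theta$. Each cell $v$ has a contrast $\xi_v$.

Let $f_t(i)=\max(t-|i|,0)$, and let $F(t)=\|f_t\|^2=t(2t^2+1)/3$. For $1\le t\le T$, define the unit vector
$$Y(v,t)=\frac1{F(t)}\sum_{i,i'}f_t(i)f_t(i')\,\xi_{v+(i,i')}.$$
Set $W_1=Y$. Define $W_2,\dots,W_9$ in the same way, without the factor $1/F(t)$, from the other eight ordered pairs of functions in the list $f_t,\ (t-1)f_{t-1},\ f_1$.

**Lemma 1.**

*(a) Each $W_j(v,1)$ is an integer multiple of $\xi_v$. Each $W_j(v,t+1)$ lies in the span of the vectors $W_l(v+\delta,t)$ with $\delta\in\Delta$.*

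*(b) For $\delta\in\Delta$, the inner products $\langle W_j(v,t+1),W_l(v+\delta,t)\rangle$ and $\langle W_j(v,t),W_l(v,t)\rangle$ are given by functions in $\mathbb Q(t)$. These functions do not depend on $v$ or $k$ and have no poles at positive integers.*

*(c) For $\delta\in\Delta$, we have $\langle Y(v,t+1),Y(v+\delta,t)\rangle=1+O(t^{-2})$. The function $\gamma(t)=\langle Y(v,t+1),Y(v,t)\rangle$ is positive for $t\ge1$, and $\langle W_j(v,t+1),Y(v,t)\rangle/\gamma(t)$ has no pole at $t=0$.*

*(d) The average $\bar Y$ of $Y(v,T)$ over all cells puts equal weight on every $\xi_v$, and $\frac12\le\|\bar Y\|\le\frac34$.*

By part (d), the error has spread so widely by period $T$ that averaging across the whole society no longer removes it. We use two dimensions because the normalization $F(t)$ then involves no square root.

### 4.2 Sustaining the Error

We will need the initial correlations to have a local structure.

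**Definition 2.** A network with correlated signals is *locally sourced* if each agent $w$ can be assigned a set $\Sigma_w$ of labels, which she *holds*, such that $\Sigma_w$ contains the support of $x_w(1)$, every label has a holder, and:

- **(L1)** Any two holders of a label have a common neighbor who holds it.
- **(L2)** If $x_v(2)$ puts nonzero weight on a label, then $v$ and any holder of that label have a common neighbor who holds it.
- **(L3)** There are rational vectors $p_w$ and $q_w$, positive on $\Sigma_w$ and zero elsewhere, such that $p_w$ and $q_w-x_w(1)$ are orthogonal to every $x_{w'}(1)$, and the entries of $q_w$ sum to less than one.

A family of such networks is *uniform* if $|N[w]|$, $|\Sigma_w|$, the number of holders of a label, and the entries of $x_w(1)$, $p_w$, and $q_w$ take finitely many values across the family.

**Proposition 2.** *There are positive numbers $R(1),R(2),\dots$ with a positive finite limit, and a uniform family of connected, locally sourced networks, one for each $k\ge2$, with the following properties. The number of agents is proportional to $L^2$, and all estimates converge to $\bar z+R(T)\bar Y$, where $\bar z$ is the average of the $z_v$.*

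Until period $T$, an agent in cell $v$ holds the sum of a sensible estimate, an error close to $R(t)Y(v,t)$, and noise of size $O(1/t)$. Her neighbors carry slightly different errors. She could remove hers by extrapolating from theirs, but this would magnify their noise, and the optimal compromise removes only a fraction $O(t^{-2})$.

The difficulty is that a fixed set of links must satisfy the covariance condition in arbitrarily many periods. By Lemma 1(b), this reduces to finitely many identities between rational functions. We include agents with many different arrangements of the noise, and link exactly those pairs who satisfy the identities. The noise also records the state of a cellular automaton, which tells all cells when period $T$ has come. In that period the errors within each cell become identical, so there is nothing left to extrapolate from.

### 4.3 From Correlated to Independent Signals

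**Proposition 3.** *Given a connected, locally sourced network, there are an integer $m$ and a connected network with independent signals, partitioned into groups $F_w$, with the following properties. Links join $F_v$ and $F_w$ only if $w\in N[v]$. For $t\ge2$, every agent in $F_w$ has the estimate obtained from $x_w(t)$ by replacing the variable of each label with an average of $m$ signals, using disjoint sets of signals for different labels. For a uniform family, $m$ can be taken constant and the group sizes bounded.*

Each group consists of *sources*, whose signals stand in for the labels, and *observers*, who see selected sets of sources. By comparing observers' period-1 estimates, an agent can recover the required combination of the sources' signals.

## 5 Implications for Welfare

Each agent's estimate minimizes her current expected squared error. The first implication of Theorem 1 is that everyone would eventually be much better off if no one optimized.

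**Corollary 1.** *On $G_k$, repeated equal-weight averaging of neighbors' estimates has long-run variance at most $C/n_k$. Optimal updating is worse by a factor of at least $cn_k/C$.*

The second implication concerns decisions. Suppose $\theta$ is equally likely to be $1$ or $-1$. In period 0, agents announce their posteriors given their signals. In each later period, they announce their posteriors given the previous period's announcements in their neighborhood.

**Corollary 2.** *On $G_k$, every agent in every period favors the wrong state with probability at least $\Phi(-1/\sqrt c)>0$, where $\Phi$ is the standard Gaussian distribution function.*

The proof uses the log-linearity and signal-counting properties of Gaussian beliefs from Dasaratha and He (2019). In their units, no agent ever aggregates more than $1/c$ signals.

## 6 Related Literature

The closest paper is Mossel and Tamuz (2010). Besides the model and Proposition 1, we use their symmetry argument for convergence on transitive networks. They show that the four-agent path has price of anarchy $4(2-\sqrt3)$, and they conjecture that the price is unbounded. Theorem 1 confirms this at the largest possible order. It also shows that their learning result for networks with diverging maximum degree does not extend to all large networks. They prove that agents who remember their own signals learn efficiently, so recalling a single number would remove the entire loss in Theorem 1.

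With perfect recall, Mossel, Sly, and Tamuz (2014) show that large undirected networks learn even from binary actions, provided private beliefs are non-atomic. Familiar failures of learning in repeated interaction rely on prominent agents, such as the royal family of Bala and Goyal (1998). Under naive averaging, Golub and Jackson (2010) show that a society learns exactly when the largest influence vanishes. Our networks have mutual links, bounded degrees, and vanishing influence. They can fail because optimal weights may be negative, a feature of rational inference stressed by Eyster and Rabin (2014).

Other work studies information loss from optimal linear aggregation on directed acyclic networks, where each agent acts once (Stolarczyk et al., 2018; Kearns, Roth, and Ryu, 2025; Bateni et al., 2026). There, a designer can choose the observations at each stage separately. In our setting, the same links operate in both directions in every period.

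Finally, our clock is a solution of the firing squad synchronization problem (Waksman, 1966; Mazoyer, 1987), which we use as a black box.

## 7 Conclusion

Optimal use of current opinions does not make a large society wise. Memoryless Bayesian agents with independent signals, mutual links, and boundedly many neighbors can agree on an estimate worth only a bounded number of signals.

Our result concerns the worst case. It does not settle Mossel and Tamuz's separate conjecture about the exact order of the loss on paths. It also leaves open whether learning can fail when agents recall a fixed number of periods greater than one.

# Appendix

## A Proofs

### A.1 Proof of Proposition 1

Part (a) is the first-order condition for projecting the origin onto an affine space. It gives
$$\|x_b(t)\|^2-\|x_a(t+1)\|^2=\|x_b(t)-x_a(t+1)\|^2\quad\text{for }b\in N[a].$$
Taking $b=a$ shows that variances are non-increasing. Since links are mutual, neighbors have the same limiting variance, so the right-hand side tends to zero. Connectedness gives (b). ∎

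### A.2 Proof of Lemma 1

For $t\le T$, the supports involved in each inner product fit in a square of side $2T-1<L$. So we may compute on $\mathbb Z^2$, where the vectors are defined for all $t\ge1$ and inner products factor across the two coordinates.

Part (a) follows from $f_0=0$ and the identity
$$f_{t+1}(i)=f_t(i-1)+f_t(i+1)-f_{t-1}(i)+2f_1(i).$$

For (b), each one-dimensional inner product is a sum of products of linear functions over ranges whose endpoints are linear in $t$. It is a polynomial for $t\ge2$. The same polynomial applies at $t=1$ unless $f_{t-1}$ is involved, and in that case the factor $t-1$ makes both sides zero.

For (c), the difference between $f_{t+1}$ and a shift of $f_t$ by at most one has $O(t)$ nonzero entries, each bounded by 2 in absolute value. Since $F(t)$ has order $t^3$, the angle between these vectors is $O(1/t)$. The inner product in (c) is the product of the cosines of two such angles.

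Next, let $D(t)=\langle f_{t+1},f_t\rangle=t(t+1)(2t+1)/3$. Then $\gamma(t)=D(t)^2/(F(t)F(t+1))$, which is positive for $t\ge1$. The ratio in (c) equals 1 for $j=1$. For $j>1$, it is $F(t+1)$ times two factors from the list $1,\ tF(t)/D(t),\ t/D(t)$. None of these has a pole at zero.

For (d), the weights of $Y(v,T)$ on the $\xi_u$ sum to $T^4/F(T)$, so $\|\bar Y\|=T^4/(F(T)L)$. Now use $L=2T$ and $\frac23T^3\le F(T)\le T^3$. ∎

### A.3 Proof of Proposition 2

Steps 1–4 construct the network, Steps 5–6 compute the estimates up to period $T$, and Steps 7–8 verify the remaining claims. No parameter chosen below depends on $k$.

**Step 1: The clock.** We use the following theorem (Waksman, 1966; Mazoyer, 1987).

> There is a finite-state, nearest-neighbor cellular automaton with this property. On a line of any length $k\ge2$ with marked ends, started with one end cell active and all others quiescent, every cell enters a firing state for the first time after exactly $2k-2$ steps.

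Cut each row of $\Gamma$ into four such lines and start them in period 1. Include the end marks in the state, erase them upon firing, and let a fired cell move to a state *stop* one period later. We obtain a finite set $\mathcal Q$, a rule $\mathrm{next}:\mathcal Q^\Delta\to\mathcal Q$, and states $\chi(v,t)$. We have $\chi(v,t)=\mathit{stop}$ only at $t=T$, and all cells have the same state in each of periods $T-1$ and $T$.

A *block* $\beta$ consists of a residue modulo 3, a state in $\mathcal Q$, and a *record*, which is either blank or an element of $\mathcal Q^\Delta$. Let $\beta(v,t)$ have residue $t$, state $\chi(v,t)$, and record $(\chi(v+\delta,t-1))_{\delta\in\Delta}$, with a blank record if $t=1$.

Say that $\beta$ *follows $\beta'$ in direction $\delta$* if:

- the residue of $\beta$ is one more than that of $\beta'$;
- the record of $\beta$ is not blank, and $\mathrm{next}$ maps it to the state of $\beta$;
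- entry $\delta$ of this record is the state of $\beta'$, and that state is not *stop*.

For $t<T$, two facts are immediate.

- **(B1)** The only block that follows $\beta(v+\delta,t)$ in direction $\delta$ for every $\delta$ is $\beta(v,t+1)$.
- **(B2)** The set $\mathcal B(v,t)$ of blocks that $\beta(v+\delta,t)$ follows in direction $-\delta$ does not depend on $\delta$. It is empty if $t=1$. Otherwise it consists of the blocks with residue $t-1$ and state $\chi(v,t-1)$.

**Step 2: Types.** There are 19 *types*, $j\in\{0,\pm1,\dots,\pm9\}$. Let
$$u_0(v,t)=Y(v,t),\qquad u_{\pm j}(v,t)=Y(v,t)\pm\varepsilon(t)W_j(v,t)\quad(1\le j\le9),$$
where $\varepsilon\in\mathbb Q(t)$ is chosen next. For types $i,j,l$, define the rational functions
$$\Theta_{ij}(t)=\frac{\langle u_i(v,t),u_j(v,t-1)\rangle}{\gamma(t-1)},\qquad e_{ij}(t)=\Theta_{ij}(t)-\|u_i(v,t)\|^2,$$
$$c_{ijl\delta}(t)=\langle u_i(v,t+1),\,u_j(v,t)-u_l(v+\delta,t)\rangle.$$

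By Lemma 1, the functions $\langle W_j(v,t),Y(v,t-1)\rangle/\gamma(t-1)$ and $\langle W_j(v,t+1),W_l(v,t)\rangle/\gamma(t)$ have a common denominator $P$ with no positive integer root. Set $\varepsilon(t)=\varepsilon_0P(t)/(1+t^2)^{m_0}$, with $m_0$ a large integer and $\varepsilon_0>0$ a small rational.

Each term of $\Theta_{ij}-1$ contains one of these functions, evaluated at $t$ or $t-1$, multiplied by $\varepsilon$ at the same argument. This cancels its poles. So we can ensure that:

- $\varepsilon(t)\ne0$ at every positive integer;
- each $\Theta_{ij}$ lies between $\frac12$ and $\frac32$ on the whole real line;
- $\Theta_{ij}-1$, $e_{ij}$, and $c_{ijl\delta}$ are $O(t^{-2})$.

The last property uses Lemma 1(c).

**Step 3: Noise.** Let $P_0$ be a common denominator of all the $e_{ij}$ and $c_{ijl\delta}$, with degree at least two and no positive integer root. Let $B$ be a common denominator of the $\Theta_{ij}$ that is positive on $\mathbb R$. Put $P_1=P_0B$ and $\ell=\deg P_1$, and define
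$$\varphi(t)=\frac{(1,t,\dots,t^{\ell-1})^\top}{P_1(t)},\qquad g(t)=\frac{(1+t^2)^{\deg P_0-1}}{P_0(t)^2}.$$

The polynomial $g\Theta_{ij}P_1^2$ is positive on $\mathbb R$ and has degree exactly $2\ell-2$. After subtracting a small positive multiple of $1+t^2+\dots+t^{2\ell-2}$ it is still nonnegative, hence a sum of squares. So $g\Theta_{ij}=\varphi^\top Q^0_{ij}\varphi$ for a positive definite matrix $Q^0_{ij}$. We may take it rational, because rational points are dense in the solution set of a rational linear system. Since $e_{ij}=O(t^{-2})$, we also have $e_{ij}=\varphi^\top Q^1_{ij}\varphi$ for a rational symmetric matrix $Q^1_{ij}$.

For a large integer $K$, the matrix $Q_{ij}=K^2Q^0_{ij}+Q^1_{ij}$ is positive definite, with $\|Q_{ij}^{-1}\|=O(K^{-2})$. By diagonalization over $\mathbb Q$ and the four-square theorem, $Q_{ij}=A_{ij}^\top A_{ij}$ for a rational $4\ell\times\ell$ matrix $A_{ij}$.

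Let $E$ be the orthogonal sum of one copy of $\mathbb R^{4\ell}$ for each block. Write $j[\beta]=0$ if the state of $\beta$ is *stop*, and $j[\beta]=j$ otherwise. Let $\psi_j(\beta,t)\in E$ equal $A_{j[\beta],j}\,\varphi(t)$ in block $\beta$ and zero elsewhere. By construction,
$$\|u_{j[\beta]}(v,t)\|^2+\|\psi_j(\beta,t)\|^2=(1+K^2g(t))\,\Theta_{j[\beta],j}(t).\tag{2}$$

Call a matrix $S$ on $E$ *admissible for $(j,l,\delta)$* if the following hold as identities in $t$:
$$\psi_j(\beta,t+1)^\top S\,\psi_l(\beta',t)=c_{j[\beta],j,l,\delta}(t)\quad\text{if $\beta$ follows $\beta'$ in direction }\delta,\tag{3}$$
$$\psi_j(\beta,t)^\top S\,\psi_l(\beta',t+1)=c_{l[\beta'],l,j,-\delta}(t)\quad\text{if $\beta'$ follows $\beta$ in direction }-\delta.\tag{4}$$
Then $S^\top$ is admissible for $(l,j,-\delta)$. Both $0$ and the identity are admissible for $(j,j,0)$.

Because of the residues, each submatrix $S^{\beta\beta'}$ appears in at most one identity. The right-hand side of that identity, multiplied by $P_1(t)P_1(t+1)$, is a polynomial of degree at most $2\ell-2$. So the right-hand side equals $\varphi(t+1)^\top H\varphi(t)$ for a rational matrix $H$ independent of $K$.

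Let $A,Q$ and $A',Q'$ be the matrices belonging to $\psi_j(\beta,\cdot)$ and $\psi_l(\beta',\cdot)$. Then $S^{\beta\beta'}=AQ^{-1}HQ'^{-1}A'^\top$ solves (3), and replacing $H$ with $H^\top$ solves (4). These solutions have norm $O(K^{-2})$, since $\|AQ^{-1}\|^2=\|Q^{-1}\|$.

Fix $K$ so large that each $(j,l,\delta)$ has a rational admissible matrix whose entries sum to less than $1/170$ in absolute value. The admissible matrices form a rational affine space, so finitely many such matrices span it affinely. Call these the *listed* matrices.

The zero matrix, and any matrix whose only nonzero entry is $\pm1$, is an average of two signed permutation matrices. So there is an integer $\nu$ such that $170S$ is an average of $\nu$ signed permutation matrices for every listed $S$. Take $\nu$ even, with $170\nu$ a perfect square.

**Step 4: The network.** A *role* is a pair $(v,j)$ of a cell and a type. Two distinct roles are *adjacent* if their cells differ by an element of $\Delta$. Each role is adjacent to $9\cdot19-1=170$ others. Give every unordered pair of adjacent roles $3\nu$ *slots*, where each slot is a copy of $E$ with its own contrasts as an orthonormal basis.

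An agent $a$ of a given role is a choice of $\nu$ slots from each of the 170 pairs containing that role, together with a signed permutation matrix $U_{a,i}$ for each chosen slot $i$. Every such choice is an agent. Let $J_a:E\to\mathbb R^\Sigma$ be the rational isometry that places $(170\nu)^{-1/2}U_{a,i}\psi$ in each chosen slot $i$.

Agents $a$ and $b$ of roles $(v,j)$ and $(v+\delta,l)$, with $\delta\in\Delta$, are neighbors exactly when $J_a^\top J_b$ is admissible for $(j,l,\delta)$. There are no other links. This relation is symmetric and reflexive, and it has two further properties.

- **(N1)** For each agent $a$, each adjacent role, and each corresponding listed $S$, there is an agent $b$ of that role with $J_a^\top J_b=S$. Indeed, write $170S$ as the average of signed permutation matrices $V_1,\dots,V_\nu$. On the shared pair, let $b$ use $a$'s slots with $U_{b,i}=U_{a,i}V_i$. Her choices on the other pairs are arbitrary.
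- **(N2)** By (N1), two agents of different roles have a common neighbor in every third role adjacent to both. Two agents of the same role have a common neighbor of that role, namely anyone whose slots are disjoint from theirs.

In particular, the network is connected. Each cell has the same number of agents, independent of $k$.

Let $Z(v,1)=z_v$, and let $Z(v,t+1)$ be the point of smallest norm in the affine hull of $\{Z(v+\delta,t):\delta\in\Delta\}$. Take a small rational $R(1)>0$, to be fixed in Step 8, and set
$$R(t+1)=\frac{\gamma(t)}{1+K^2g(t+1)}R(t).\tag{5}$$
The ratios are positive and equal $1+O(t^{-2})$, so $R(t)$ has a positive finite limit.

We claim that for $t\le T$, an agent $a$ of role $(v,j)$ has the estimate
$$x_a(t)=Z(v,t)+R(t)\big[u_{j[\beta]}(v,t)+J_a\psi_j(\beta,t)\big],\qquad\beta=\beta(v,t).\tag{6}$$
For $t=1$, this defines the starting vectors. The three terms lie in mutually orthogonal subspaces, and we call them the *base*, the *error*, and the *noise*. Suppose (6) holds in some period $t<T$. Fix $a$, and let $x$ be the right-hand side of (6) for period $t+1$. We verify the two conditions of Proposition 1(a).

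**Step 5: The covariance condition.** Let $i=j[\beta(v,t+1)]$. By (2) and (5),
$$\|x\|^2=\|Z(v,t+1)\|^2+R(t+1)R(t)\,\langle u_i(v,t+1),u_j(v,t)\rangle.$$
For a neighbor $b$ of role $(v+\delta,l)$, identity (3) and the definition of $Z$ give
$$\langle x,x_b(t)\rangle=\|Z(v,t+1)\|^2+R(t+1)R(t)\big[\langle u_i(v,t+1),u_l(v+\delta,t)\rangle+c_{ijl\delta}(t)\big].$$
These are equal by the definition of $c_{ijl\delta}$.

**Step 6: The spanning condition.** Let $\mathcal A$ be the affine hull of the period-$t$ estimates in $N[a]$, and let $\mathcal K$ be the linear space of differences of its points. Let $\mathcal V$ be the sum of $a$'s slots. We first find the vectors of $\mathcal V$ that lie in $\mathcal K$.

*(i) If $y\in\mathcal V$ and $J_a^\top y=0$, then $y\in\mathcal K$.*

Consider agents of $a$'s role who use her slots, with $U_{b,i}=U_{a,i}V_i$ and $\sum_iV_i=0$. They are her neighbors. Since the number of her slots is even, we can prescribe $(V_i,V_{i'})=(V,-V)$ for any two slots and any signed permutation matrix $V$. Reversing these two signs gives another neighbor.

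The difference of the two estimates is a nonzero multiple of the vector with $U_{a,i}V\psi$ in slot $i$ and $-U_{a,i'}V\psi$ in slot $i'$, where $\psi=\psi_j(\beta(v,t),t)\ne0$. The vectors $V\psi$ span $E$, which proves (i).

Now take an adjacent role $(v+\delta,l)$, a listed $S$, and an agent $b$ from (N1). Average her estimate with that of the agent obtained by reversing all of $b$'s signs outside the shared pair. We call the resulting point of $\mathcal A$ a *representative* of the role. It has the same base and error as $b$. Its noise lies in $\mathcal V$ and is mapped by $J_a^\top$ to $R(t)S\psi_l(\beta(v+\delta,t),t)$. For $a$'s own role, we use $x_a(t)$ as the representative, with $S$ the identity.

*(ii) If $y\in\mathcal V$ and $J_a^\top y$ is orthogonal to $\psi_j(\beta(v,t+1),t+1)$ and to $\psi_j(\beta,t-1)$ for all $\beta\in\mathcal B(v,t)$, then $y\in\mathcal K$.*

Fix $\delta$ and a type $l\ne j$, and write $\beta'=\beta(v+\delta,t)$. Taking differences of representatives shows that $J_a^\top(\mathcal K\cap\mathcal V)$ contains $S\psi_l(\beta',t)$ for every $S$ that solves (3) and (4) with zero right-hand sides. We examine these vectors one block $\beta$ at a time.

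If $S^{\beta\beta'}$ is unconstrained, the component in block $\beta$ is arbitrary. Otherwise, in the notation of Step 3, the constraint says that
$$\Pi(s,\tau)=P_1(s)P_1(\tau)\,\varphi(s)^\top A^\top S^{\beta\beta'}A'\varphi(\tau)$$
vanishes on the line $s=\tau\pm1$, with the upper sign for (3) and the lower sign for (4). Since $A$ and $A'$ have full column rank, every polynomial of degree less than $\ell$ in each variable arises as $\Pi$ from some matrix.

Take any $y_\beta\in\mathbb R^{4\ell}$ orthogonal to $A\varphi(t\pm1)$. Then
$$P_1(s)\varphi(s)^\top A^\top y_\beta=(s-t\mp1)\Pi_0(s)$$
for a polynomial $\Pi_0$. The choice $\Pi(s,\tau)=P_1(t)(s-\tau\mp1)\Pi_0(s)$ satisfies the constraint and gives $S^{\beta\beta'}A'\varphi(t)-y_\beta\in\ker A^\top$. Adding to $S^{\beta\beta'}$ a rank-one matrix with range in $\ker A^\top$ removes this discrepancy without changing $\Pi$.

So direction $\delta$ supplies every vector in block $\beta$, subject only to orthogonality to $\psi_j(\beta,t+1)$ when (3) applies, or to $\psi_j(\beta,t-1)$ when (4) applies. After summing over $\delta$, a restriction remains only if it applies in every direction. By (B1) and (B2), the remaining restrictions are those stated in (ii). Together with (i), this proves (ii).

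*(iii) $x\in\mathcal A$.*

Fix one representative of each role $(v+\delta,l)$. Some affine combination of the type-0 representatives has base $Z(v,t+1)$. Differences of representatives within a cell have zero base. Since $\varepsilon(t)\ne0$, their errors span all the $W_l(v+\delta,t)$. By Lemma 1(a), there is therefore an affine combination $x'$ of representatives with the same base and error as $x$.

Suppose $t\ge2$ and $\beta\in\mathcal B(v,t)$. By (4), the inner product of $J_a\psi_j(\beta,t-1)$ with the representative of $(v+\delta,l)$ is
$$R(t)\,\langle u_l(v+\delta,t),\,u_l(v+\delta,t-1)-u_j(v,t-1)\rangle,$$
which does not depend on $\beta$. Combine the representatives of $(v,1)$, $(v,-1)$, and $(v,0)$ with coefficients $1,1,-2$. The result lies in $\mathcal K$ and has zero base and zero error. Its inner product with $J_a\psi_j(\beta,t-1)$ is
$$2R(t)\varepsilon(t)\varepsilon(t-1)\gamma(t-1)\ne0.$$
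After adding a multiple of it, we may assume that $x'$ is orthogonal to $J_a\psi_j(\beta,t-1)$ for all $\beta\in\mathcal B(v,t)$. The same holds for $x$, whose noise is in a block with a different residue. For $t=1$, no adjustment is needed.

Now $x'-x\in\mathcal V$. Step 5 gives $\langle x,x'-x\rangle=0$, so $x'-x$ is also orthogonal to $J_a\psi_j(\beta(v,t+1),t+1)$. By (ii), $x'-x\in\mathcal K$. Hence $x\in\mathcal A$, which completes the induction for (6).

**Step 7: The limit.** The group $\Gamma\times\{\pm1\}$ acts on the network by automorphisms. Here $\Gamma$ translates cells, and $-1$ replaces every $U_{a,i}$ with $-U_{a,i}$. The group also acts orthogonally on $\mathbb R^\Sigma$, by translating labels and by negating the contrasts in all slots.

The block $\beta(v,T)$ does not depend on $v$. So by (6), the map $a\mapsto x_a(T)$ commutes with these actions. The updating rule preserves this property in all later periods.

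In period $T$ every agent in cell $v$ has the error $R(T)Y(v,T)$, so the group average of every $x_a(T)$ is $\bar x=\bar z+R(T)\bar Y$. Later estimates are affine combinations of these, and have the same group average. Thus, for $t\ge T$, the average estimate of the agents in any orbit is $\bar x$. By Proposition 1(b), all estimates converge to $\bar x$.

**Step 8: Local sourcing.** Let an agent in cell $v$ hold the labels of $z_v$ and $\xi_v$, and those of the slots of every pair with a role in cell $v$. By Lemma 1(a), these include the support of her starting vector.

The holders of a label are all the agents in one cell, or in two cells that differ by an element of $\Delta$. So (N2) gives (L1). For $a$ in cell $v$, the only labels that can appear in $x_a(2)$ without being held by $a$ belong to $z_u$ or $\xi_u$ with $u\in v+\Delta$. By (N2), $a$ and any agent in cell $u$ have a common neighbor in cell $u$. This gives (L2).

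For (L3), take $w$ in cell $v$. Let $p_w$ equal $(1,1,11)$ on the labels of $z_v$, and 1 on the rest of $\Sigma_w$. Let $q_w-x_w(1)$ equal $(0.12,-0.28,0.12)$ on the labels of $z_v$, and a rational $\eta_0>0$ on the rest of $\Sigma_w$. Both vectors are orthogonal to every $z_u$ and every contrast. If $\eta_0|\Sigma_w|<0.04$, the entries of $q_w$ sum to less than one. If $R(1)$ is then small enough, they are positive on $\Sigma_w$.

The starting vectors depend on $k$ only through the initial states of the clock, which lie in a fixed finite set. So the family is uniform. ∎

### A.4 Proof of Proposition 3

In this proof, $u,v,w$ denote agents of the given network. Write $y_w=x_w(1)$ and $d_w=|N[w]|$, and define
$$r_v=\mathbf 1-x_v(2)/\|x_v(2)\|^2\in\mathbb R^\Sigma.$$
For $v\in N[w]$, condition (1) gives $\langle r_v,y_w\rangle=0$. Then (L3) gives $\langle r_v,q_w\rangle=\langle\mathbf 1,q_w\rangle-1<0$, and $\langle r_v,p_u\rangle=\langle\mathbf 1,p_u\rangle$ for every $u$.

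Rescale the $p_u$ so that their nonzero entries are integers of size at least two and they all have the same sum. Rescale each $q_w$ by a positive factor so that
$$\langle r_v,y_w\rangle=0,\qquad\langle r_v,p_u-p_w\rangle=0,\qquad\langle r_v,q_w\rangle=-d_w\qquad(v\in N[w]).\tag{7}$$
Fix a rational $\eta>0$ such that $q_w\pm\eta y_w$ is positive on $\Sigma_w$ for every $w$.

The construction uses integers $\Lambda$, $M$, and $n_0$. They are chosen in this order, each sufficiently large and sufficiently divisible. Put $\omega=2n_0/\Lambda$, and let $M_\sigma$ be $M$ divided by the number of holders of $\sigma$.

**Step 1: Sources.** For each $\sigma\in\Sigma_w$, the group $F_w$ contains a *class* $S_{w,\sigma}$ of sources with label $\sigma$. The class is divided into $M_\sigma$ *atoms* of $\omega$ sources each. Every label thus has $m=M\omega$ sources in total.

Link the sources within $F_w$ so that each member of $S_{w,\sigma}$ is a neighbor of a fraction
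$$\frac{4\Lambda^2q_w(\sigma)q_w(\sigma')}{M_\sigma M_{\sigma'}d_w}\tag{8}$$
of $S_{w,\sigma'}$, counting herself when $\sigma=\sigma'$. To see that this is possible, note that the fraction is symmetric in $\sigma,\sigma'$ and equals $i/i'$ for integers $0<i<i'$ once $M$ is large. Split both classes into $2i'$ equal parts indexed by $\mathbb Z/2i'$. Join two parts completely when their indices differ by an element of $\{0,\pm1,\dots,\pm(i-1),i'\}$.

**Step 2: Observers.** Let $\mathcal H$ be the tree with two adjacent centers, each having two leaves. Set $(\kappa_h,\lambda_h)=(1,1)$ at a leaf and $(\kappa_h,\lambda_h)=(-1,2)$ at a center. The closed neighborhood of $h$ has $2\lambda_h$ vertices, and $\kappa$ sums to zero on it. Also,
$$\textstyle\sum_h\kappa_h=2,\qquad\sum_h\kappa_h\lambda_h=0,\qquad\sum_h\lambda_h=8.$$

For each $h\in\mathcal H$, the group $F_w$ contains a set $O_{w,h}$ of $n_0$ observers. Join $O_{w,h}$ completely to $O_{w',h'}$ when $w'\in N[w]$ and $h'$ is equal or adjacent to $h$.

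Each observer in $O_{w,h}$ is also linked to all sources in a set of atoms. The distribution of this set across $O_{w,h}$ is given by the following lottery, whose random choices are independent.

1. Choose a uniformly random sign. Give each class $S_{w,\sigma}$ the quota $\lambda_h\Lambda(q_w\pm\eta y_w)(\sigma)$.
2. For each neighbor $u\ne w$, give each class $S_{u,\sigma}$ the quota $\lambda_hp_u(\sigma)$, and lower the quota of each $S_{w,\sigma}$ by $\lambda_hp_w(\sigma)$.
3. For each neighbor $u\ne w$ and each $\sigma\in\Sigma_u\cap\Sigma_w$, move one unit of quota from $S_{w,\sigma}$ to $S_{u,\sigma}$ with probability $\frac12$.
4. From each of these classes, draw a uniformly random set of atoms whose size is the quota.

We choose $\Lambda$ and $M$ so that every quota for label $\sigma$ is an integer between $2$ and $M_\sigma-2$. We choose $n_0$ so that the observers realize the lottery's probabilities exactly and $\omega$ has the divisibility needed in Step 1. For a uniform family, a single choice of all these parameters works throughout.

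The resulting network is connected. Every agent in $F_v$ has neighbors in $F_w$ exactly when $w\in N[v]$.

For $x\in\mathbb R^\Sigma$, let $\hat x$ put weight $x(\sigma)/m$ on each source with label $\sigma$, and zero on observers. This map preserves sums of weights and divides inner products by $m$. So it suffices to show that every agent in $F_v$ has the estimate $\hat x_v(2)$ in period 2. The claim for later periods then follows by induction.

**Step 3: The covariance condition.** In period 1, each agent averages the signals in her neighborhood. Assign the value $r_v(\sigma)$ to each source with label $\sigma$, and the value 1 to each observer. Condition (1) for $\hat x_v(2)$ holds if these values sum to zero over the neighborhood of every agent in $F_w$, for every $w\in N[v]$.

For an observer in $O_{w,h}$, the sources contribute $-\omega\lambda_h\Lambda d_w$ by (7). The observers contribute $2\lambda_hd_wn_0$. These cancel because $\omega\Lambda=2n_0$.

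For a source in $S_{w,\sigma}$, consider the total quota of her class across all observers. Stages 2 and 3 of the lottery do not change this total, since the amount given up by observers in $F_w$ equals the amount taken by observers in neighboring groups. So she is linked to $8n_0\Lambda q_w(\sigma)/M_\sigma$ observers. By (7) and (8), her neighboring sources contribute $-4\Lambda^2\omega q_w(\sigma)/M_\sigma$. These also cancel.

**Step 4: The spanning condition.** Fix an agent $b\in F_v$. Let $\mathcal W$ be the linear span of the indicator vectors of her neighbors' neighborhoods. Since all estimates have weights summing to one, it suffices to show that $\hat x_v(2)\in\mathcal W$. We claim that for each $w\in N[v]$, the space $\mathcal W$ contains:

- **(a)** the difference of the indicators of any two atoms in the same class $S_{u,\sigma}$, for $u\in N[w]$;
- **(b)** the difference of the indicators of an atom in $S_{w,\sigma}$ and an atom in $S_{u,\sigma}$, for $u\in N[w]$ and $\sigma\in\Sigma_u\cap\Sigma_w$;
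- **(c)** a vector supported on the sources of $F_w$ whose total weight on each label $\sigma$ is $y_w(\sigma)$.

If $b\in O_{v,h}$, she sees all of $O_{w,h}$. Its members are linked to the same observers, and their sets of atoms run through all outcomes of the lottery. Two outcomes that differ by replacing one atom give (a) and (b). Two outcomes with opposite signs and the same atoms outside $F_w$ give (c), after scaling.

Suppose instead that $b$ is a source in atom $\alpha$. She sees the members of each $O_{w,h}$ whose sets contain $\alpha$. Because quotas are at least two, the same comparisons give (c), and they give (a) and (b) for atoms other than $\alpha$.

To include $\alpha$, pick for each $h$ an observer in $O_{v,h}$ whose set contains $\alpha$, with a positive sign in stage 1 and no moves in stage 3. Combine the indicators of their neighborhoods with coefficients $\kappa_h$. The result vanishes on observers, because $\kappa$ sums to zero on closed neighborhoods. It sums to zero on every class, because the quotas are proportional to $\lambda_h$. It equals 2 on $\alpha$. Subtracting differences of type (a) that avoid $\alpha$ leaves $2(\mathbf 1_\alpha-\mathbf 1_{\alpha'})$ for another atom $\alpha'$ in the same class. This proves the claim.

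Call an atom of label $\sigma$ *nearby* if it lies in $S_{u,\sigma}$ for some $u$ that shares with $v$ a neighbor holding $\sigma$. Differences of types (a) and (b) connect each nearby atom to a class $S_{w,\sigma}$ with $w\in N[v]$. By (L1), they also connect any two such classes. So $\mathcal W$ contains every combination of nearby atoms of label $\sigma$ whose coefficients sum to zero. By (L2), $\hat x_v(2)$ is supported on nearby atoms.

Finally, $x_v(2)$ is a linear combination of the $y_w$ with $w\in N[v]$. The same combination of the vectors in (c) is supported on nearby atoms, and it has the same total weight as $\hat x_v(2)$ on every label. Their difference therefore lies in $\mathcal W$, and so does $\hat x_v(2)$. ∎

### A.5 Proof of Theorem 1

Apply Proposition 3 to the family from Proposition 2. The resulting networks $G_k$ are connected and have bounded degrees, and $n_k$ has order $L^2$. All estimates converge to a common limit. By Lemma 1(d), its variance is
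$$\frac{\|\bar z\|^2+R(T)^2\|\bar Y\|^2}{m}\ \ge\ \frac{\inf_tR(t)^2}{4m}=:c>0.$$
Variances are non-increasing by Proposition 1(b), which gives part 1. Every entry of $\bar z+R(T)\bar Y$ is $O(1/L)$, again by Lemma 1(d), which gives part 2. ∎

### A.6 Proof of Corollary 1

Equal-weight averaging converges to the estimate whose weights are proportional to $|N[a]|$. Its variance is
$$\frac{\sum_a|N[a]|^2}{\big(\sum_a|N[a]|\big)^2}\le\frac{C}{\sum_a|N[a]|}\le\frac C{n_k}.$$
Optimal updating has variance at least $c$ by Theorem 1. ∎

### A.7 Proof of Corollary 2

We show by induction that agent $a$'s posterior log-odds in period $t$ are $2X_a(t)/\|x_a(t)\|^2$. This holds for $t=0$. If it holds in period $t$, then observing the announcements in $N[a]$ is equivalent to observing $(X_b(t))_{b\in N[a]}$.

By (1) and joint normality, the differences $X_b(t)-X_a(t+1)$ are jointly independent of $X_a(t+1)$ given $\theta$. Their distribution does not depend on $\theta$. So $X_a(t+1)\sim\mathcal N(\theta,\|x_a(t+1)\|^2)$ is a sufficient statistic, and the formula follows for period $t+1$.

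The agent favors the wrong state when $X_a(t)$ and $\theta$ have opposite signs. This has probability $\Phi(-1/\|x_a(t)\|)\ge\Phi(-1/\sqrt c)$. ∎
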